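\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\baselineskip=14pt

\title[Short sums of coboundaries of translations]
{Short sums of coboundaries \\ of translations in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 43A15, 47A35. Secondary: 37A46, 11K38, 42B25, 46H40}
\keywords{coboundary sums, translation invariant forms, compact Abelian groups, rates in the
mean ergodic theorem, random progressions, equidecomposition, Besicovitch sets}

\begin{abstract}
Let $G$ be a non-trivial compact connected metrizable Abelian group, and let $J(p)$ be the
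least $J$ such that every $f\in L_p(G)$ with integral zero is a sum of $J$ functions
$g_j(x)-g_j(x+a_j)$ with $g_j \in L_p(G)$. Meisters and Schmidt proved that $J(2)=3$.
Bourgain proved that $J(p)$ is finite for $1<p<\infty$, by a method which gives a bound linear
in $p$ for $p>2$. We prove that $J$ terms suffice whenever $2\le p<2^J-2$. Thus $J(p)=3$ for
$2\le p<6$, and $J(p)$ grows at most logarithmically. We also reduce, from linear to
logarithmic in the dimension, the number of random generators needed in Laczkovich's
equidecomposition theorem on the torus. Whether $J(p)$ is bounded as $p\to\infty$ is left open;
we show that boundedness would imply, for some fixed $k$ and all $n$, that $(n,k)$ Besicovitch
sets have full upper box dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\ne\{0\}$ be a compact connected metrizable Abelian group, for example the circle
$\T=\R/\Z$, and let $\mu$ be its Haar probability. For $a\in G$, the translation
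$T_af(x)=f(x+a)$ is an invertible isometry of each of the spaces $L_p=L_p(G,\mu)$. Its
{\it coboundaries} $(I-T_a)g$ belong to the subspace $L_p^0$ of functions with integral zero.

Meisters and Schmidt \cite{MS} discovered that every $f\in L_2^0$ has a representation
\begin{equation}\label{rep}
f=\sum_{j=1}^J (I-T_{a_j})g_j
\end{equation}
with $J=3$ and $g_j\in L_2$, where the points $a_j$ depend on $f$. They also showed that two
terms are not always enough. It follows from (\ref{rep}) that a translation invariant linear
form on $L_2$, not assumed continuous, is a multiple of the integral. The proof in \cite{MS}
rests on Parseval's identity. We refer to Nillsen \cite{Ni} and to Nillsen and Okada \cite{NO}
for the further development of the $L_2$ theory, and to Rosenblatt \cite{Ro} for compact groups
with a spectral gap.
\smallskip

Denote by $J(p)=J(p,G)$ the least $J$ such that every $f\in L_p^0$ has a representation
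(\ref{rep}) with $a_j\in G$ and $g_j\in L_p$. Bourgain \cite{Bo1} proved that $J(p)<\infty$ for
$1<p<\infty$, by interpolating estimates for random convolution operators. With $p'=p/(p-1)$,
the interpolation method gives
\begin{equation}\label{old}
J(p)\le \lfloor \max\{p,p'\}\rfloor+1 ,
\end{equation}
and for $1<p\le 2$ this is the exact value (proofs are included in the Appendix). For $p>2$ we
know of no earlier improvement of (\ref{old}). In particular, the value of $J(p)$ seems to have
been unknown for every $p\ge3$.

Our subject is the range $p>2$, where (\ref{old}) turns out to be far from the truth.
We prove that
\begin{equation}\label{new}
3\le J(p)\le \lfloor\log_2(p+2)\rfloor+1 \qquad\text{for } 2\le p<\infty .
\end{equation}
Hence {\it the theorem of Meisters and Schmidt holds, with the same optimal number of terms,
for all $2\le p<6$.} There is no symmetry between conjugate exponents: for example, $J(5)=3$
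while $J(5/4)=6$. We do not obtain the exact value of $J(p)$ for $p\ge6$, and we do not know
whether it ever exceeds 3 in that range.
\smallskip

The problem can be restated in terms of the speed of the mean ergodic theorem. For $a\in G$
and $\vec a=(a_1,\dots,a_J)\in G^J$ put
$$
A_N(a):=\frac1N\sum_{k=0}^{N-1}T_{ka},\qquad A_N(\vec a):=A_N(a_1)\cdots A_N(a_J).
$$
A representation (\ref{rep}) forces $\|A_N(\vec a)f\|_p=O(1/N)$, and any rate
$O(N^{-1-\eps})$ yields a representation. Interpolation estimates $A_N(\vec a)f(x)$ in the
$L_p$ norm of both variables $x$ and $\vec a$. In that norm the rate $N^{-J/p}$ cannot be
improved, because of a small set of resonant $\vec a$. We use instead the $L_2$ norm in
$\vec a$, and introduce the translations one at a time. Each new translation almost doubles
the exponent of integrability in $x$, and also gains a power of $N$.

The plan of iterating an $L_p$-improving inequality, one direction at a time, down to an
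$L_2$ estimate is taken from Bourgain's work \cite{Bo2} on $(n,k)$ Besicovitch sets (see also
Oberlin \cite{Ob}). The additional gain, which is what gives three terms for $4\le p<6$, is
arithmetic. It comes from a third moment computation and the bound for the divisor function.
\medskip

In Section 2 we relate coboundary sums to rates of convergence, and check that $J(p)\ge 3$
for $p\ge2$.
\smallskip

In Section 3 we study the averages along one random progression. We show that for $s\ge2$ and
$s\le q<2s$ they map $L_s^0$ to $L_q$ with a gain of almost $N^{-1/q}$, up to a diagonal term.
\smallskip

In Section 4 we deduce a rate for $A_N(\vec a)f$. We prove that if $2\le p<2^J-2$ and
$f\in L_p^0$, then (\ref{rep}) has a solution in $L_p$ for almost every $\vec a\in G^J$.
This yields (\ref{new}).
\smallskip

In Section 5 we look for bounded solutions on $\T^n$. We prove that two sets of equal positive
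measure, whose boundaries have box dimension at most $n-\gamma$, are equidecomposable by the
group generated by $\lfloor\log_2(1+n/\gamma)\rfloor+3$ random translations. The discrepancy
estimate of Laczkovich \cite{La2}, in the form given by M\'ath\'e, Noel and Pikhurko
\cite[Lemma 2.1]{MNP}, requires more than $n/\gamma$ translations.
\smallskip

In Section 6 we show that a bound for $J(p,\T)$ independent of $p\ge2$ would have a consequence
for Besicovitch sets in all dimensions.
\smallskip

Throughout, $C$ denotes constants which may change from line to line. They may depend on the
exponents, on $J$ and on $\eps$, but never on $N$. In Sections 3 and 4 they are also independent
of the functions and sets involved. The dual group $\Gamma$ of $G$ is written additively; it is
torsion-free, since $G$ is connected.

\bigskip

\section{On coboundary sums and rates of convergence}

In this section we collect three preliminary facts. The first is the usual dyadic telescoping;
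a version of it is used by Marks and Unger \cite{MU} to construct bounded flows.

\begin{prop}\label{rate}
Let $T_1,\dots,T_J$ be commuting contractions of a Banach space $X$, and put
$A_N:=\prod_{j=1}^J\big(\frac1N\sum_{k=0}^{N-1}T_j^k\big)$.

(i) If $f=\sum_j(I-T_j)g_j$, then $\|A_Nf\|\le\frac2N\sum_j\|g_j\|$.

(ii) If $\sum_{m\ge0}2^m\|A_{2^m}f\|<\infty$, then $f\in\sum_j(I-T_j)X$.
\end{prop}
\begin{proof}
Part (i) follows from $\sum_{k=0}^{N-1}T_j^k(I-T_j)=I-T_j^N$.

For (ii), fix $N$ and put $B_j=\frac12(I+T_j^N)$. Then $A_{2N}=B_1\cdots B_JA_N$ and
$I-B_j=\frac12(I-T_j)\sum_{k=0}^{N-1}T_j^k$. Hence
$$
A_Nf-A_{2N}f=\sum_{j=1}^J(I-B_j)B_1\cdots B_{j-1}A_Nf=\sum_{j=1}^J(I-T_j)g_{j,N},
$$
with $\|g_{j,N}\|\le\frac N2\|A_Nf\|$. By assumption the series $g_j:=\sum_{m\ge0}g_{j,2^m}$
converge, and $A_{2^m}f\to0$. Since $A_1=I$, summation yields $f=\sum_j(I-T_j)g_j$.
\end{proof}

The next lemma will be needed only in Section 6 and in the Appendix.

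\begin{lem}\label{baire}
Let $1<p<\infty$ and assume $J(p)\le J$. Then there exist $f_0\in L_p^0$ and $M<\infty$ such that
for every $h\in L_p^0$ with $\|h\|_p\le1$, the function $f=f_0+h$ has a representation
(\ref{rep}) with $\max_j\|g_j\|_p\le M$.
\end{lem}
\begin{proof}
Let $F_m$ be the set of all sums (\ref{rep}) with $\vec a\in G^J$ and $\max_j\|g_j\|_p\le m$.
If $a^{(n)}\to a$ in $G$ and $g^{(n)}\to g$ weakly in $L_p$, then
$T_{a^{(n)}}g^{(n)}\to T_ag$ weakly, by continuity of translation in $L_{p'}$. Since $G$ is
compact and $L_p$ is reflexive, it follows that $F_m$ is closed. By assumption
$L_p^0=\bigcup_mF_m$, so by Baire's theorem some $F_m$ contains a closed ball of $L_p^0$.
After multiplication by a constant, this ball has radius 1.
\end{proof}

The lower bound in (\ref{new}) is the sharpness result of \cite{MS}, combined with the theorem of
de Leeuw, Kahane and Katznelson \cite{DKK}: {\it for every $(c_n)\in\ell_2(\Z)$ there exists
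$\phi\in C(\T)$ with $|\hat\phi(n)|\ge|c_n|$ for all $n$.}

\begin{prop}\label{two}
There exists a continuous $f$ on $G$, with integral zero, which has no representation
(\ref{rep}) with $J=2$ and $g_1,g_2\in L_2$. Hence $J(p)\ge3$ for every $p\ge2$.
\end{prop}
\begin{proof}
For $n\ge1$ put $w_n=\sum_{m\ge1,\ 4^m\ge n}m^{-2}4^{-m}$. Then $w_n>0$ and
$\sum_nw_n=\sum_mm^{-2}<\infty$. Fix $0\ne\xi\in\Gamma$. We compose the function given by
\cite{DKK} with $\xi$ and subtract the integral. This gives a continuous $f$ with integral zero
and $|\hat f(n\xi)|^2\ge w_n$ for $n\ge1$.

Assume $f=(I-T_{a_1})g_1+(I-T_{a_2})g_2$ with $g_1,g_2\in L_2$. Write
$\xi(a_j)=e^{2\pi i\alpha_j}$, and put $d(n)=\max_{j=1,2}{\rm dist}(n\alpha_j,\Z)$. Then
$$
w_n\le 8\pi^2d(n)^2\big(|\hat g_1(n\xi)|^2+|\hat g_2(n\xi)|^2\big),
$$
so $d(n)>0$ and $\sum_nw_nd(n)^{-2}<\infty$.

Let $1\le i\le m$, and divide $\T^2$ into $4^i$ equal squares. One of them contains
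$(n\alpha_1,n\alpha_2)$ for more than $4^{m-i}$ of the indices $0\le n\le4^m$. Subtracting the
smallest of these indices, we find at least $4^{m-i}$ integers $1\le n\le4^m$ with
$d(n)\le2^{-i}$. Since $\sum_{i\ge1:\,d(n)\le2^{-i}}4^i\le\frac43d(n)^{-2}$, we obtain
$\sum_{n=1}^{4^m}d(n)^{-2}\ge\frac34m4^m$. Therefore
$\sum_nw_nd(n)^{-2}\ge\frac34\sum_m1/m=\infty$, a contradiction.
\end{proof}

\bigskip

\section{Averages along a random progression}

In this section we regard the centered average
$$
P_Nf(x,a):=\frac1N\sum_{k=0}^{N-1}f(x+ka)-\int f\,d\mu
$$
as a random variable on $(G^2,\mu\times\mu)$. Expectation on this space is denoted by $\E$.

We start with the consequences of pairwise independence. The second inequality below is an
analogue for progressions of Drury's estimate for the X-ray transform \cite{Dr}.

\begin{lem}\label{pairwise}
For integers $k\ne l$, the variables $x+ka$ and $x+la$ are independent, each with
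distribution $\mu$. Consequently, for $2\le q<\infty$ and $f\in L_q$,
\begin{equation}\label{variance}
\|P_Nf\|_{L_2(G^2)}\le N^{-1/2}\|f\|_2,
\end{equation}
\begin{equation}\label{doubling}
\|P_Nf\|_{L_q(G^2)}\le N^{-1/2}\|f\|_q+2\|f\|_{q/2}.
\end{equation}
\end{lem}
\begin{proof}
For $\xi,\zeta\in\Gamma$, the expectation of $\xi(x+ka)\zeta(x+la)$ vanishes unless
$\xi+\zeta=0$ and $k\xi+l\zeta=0$. Since $\Gamma$ is torsion-free, these equations force
$\xi=\zeta=0$. This proves the first assertion, and (\ref{variance}) follows by orthogonality.

We expand the square of the uncentered average, and use independence for $k\ne l$:
\begin{align*}
\Big\|\frac1N\sum_{k}f(x+ka)\Big\|_{L_q(G^2)}^2
&\le\frac1{N^2}\sum_{k,l}\|f(x+ka)f(x+la)\|_{L_{q/2}(G^2)}\\
&\le\frac1N\|f\|_q^2+\|f\|_{q/2}^2 .
\end{align*}
Since $|\int f\,d\mu|\le\|f\|_{q/2}$, we obtain (\ref{doubling}).
\end{proof}

The last term in (\ref{doubling}) does not decay with $N$. To improve it we study three terms of
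the progression. Their correlation involves several multiples of one frequency, and these are
controlled by the following lemma. It is related to G\'al's theorem on GCD sums \cite{Ga}. The use
of high moments of a character sum to bound an energy is a familiar device in sum-product
theory (see Bourgain and Chang \cite{BC}).

\begin{lem}\label{dilates}
Let $1\le r<2$ and $\eps>0$. Then for every $0\le u\in\ell_r(\Gamma)$ and every integer $H\ge1$,
$$
\sum_{0\ne\xi\in\Gamma}\Big(\sum_{1\le|m|\le H}u(m\xi)\Big)^2\le CH^{1+\eps}\|u\|_{\ell_r}^2 .
$$
\end{lem}
\begin{proof}
Embed $\Gamma$ in the rational vector space $V=\Gamma\otimes\Q$, extend $u$ by zero, and enlarge
the outer sum to $V\setminus\{0\}$. The multiplicative group $\Q^\times$ acts freely on
$V\setminus\{0\}$. Since $r\le2$, the restrictions $u_O$ of $u$ to the orbits $O$ satisfy
$\sum_O\|u_O\|_{\ell_r}^2\le\|u\|_{\ell_r}^2$. It is therefore enough to treat one orbit, that
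is, to prove
\begin{equation}\label{conv}
\|v*D\|_{\ell_2}^2\le CH^{1+\eps}\|v\|_{\ell_r}^2\qquad\text{for } v\in\ell_r(\Q^\times).
\end{equation}
Here $D$ is the indicator of $\{1/m:\ 1\le|m|\le H\}$, and the convolution is that of the
discrete group $\Q^\times$.

Fix an integer $b\ge2$ with $2b/(b+1)\ge r$. We take Fourier transforms on the compact dual of
$\Q^\times$. Plancherel's theorem and the inequalities of H\"older and Hausdorff-Young give
$$
\|v*D\|_{\ell_2}\le\|\hat v\|_{2b/(b-1)}\|\hat D\|_{2b}
\le\|v\|_{\ell_{2b/(b+1)}}\|\hat D\|_{2b}\le\|v\|_{\ell_r}\|\hat D\|_{2b}.
$$
Now $\|\hat D\|_{2b}^{2b}$ is the number of solutions of $m_1\cdots m_b=m_{b+1}\cdots m_{2b}$
in integers with $1\le|m_i|\le H$. There are $(2H)^b$ choices of $m_1,\dots,m_b$. Each of the
other variables then divides a given non-zero integer of absolute value at most $H^b$, so by the
divisor bound \cite[Theorem 315]{HW} it has at most $CH^\eps$ possible values. Hence
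$\|\hat D\|_{2b}^2\le CH^{1+\eps}$, which proves (\ref{conv}).
\end{proof}

\begin{prop}\label{triple}
Let $E\subset G$ be measurable, and put $\eta=\mu(E)$ and $h=1_E-\eta$. For
$\vec k=(k_1,k_2,k_3)$ let $\Lambda(\vec k):=\E\prod_{i=1}^3h(x+k_ia)$. Then for $0<\eps\le\frac12$,
$$
{\sum_{\vec k}}'\,|\Lambda(\vec k)|\le CN^{2+\eps}\eta^{2-\eps},
$$
where $\sum'$ extends over the triples of distinct integers in $\{0,\dots,N-1\}$.
\end{prop}
\begin{proof}
Write $(k_2-k_3,\,k_3-k_1,\,k_1-k_2)=d\,\vec n$, where $d\ge1$ and $\vec n=(n_1,n_2,n_3)$ is an
integer vector with g.c.d.\ 1. The $n_i$ are non-zero and their sum is zero. The solutions in
$\Gamma\otimes\Q$ of
$$
\xi_1+\xi_2+\xi_3=0,\qquad k_1\xi_1+k_2\xi_2+k_3\xi_3=0
$$
are $\xi_i=n_i\xi$. If all the $\xi_i$ are in $\Gamma$, then so is $\xi$, since the g.c.d.\ of the
$n_i$ is 1. As $\hat h(0)=0$, we obtain
\begin{equation}\label{fourier}
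\Lambda(\vec k)=\sum_{0\ne\xi\in\Gamma}\hat h(n_1\xi)\hat h(n_2\xi)\hat h(n_3\xi).
\end{equation}
Indeed, this identity is immediate for trigonometric polynomials with integral zero, and both
sides are continuous on $L_3^0$, because $\|\hat h\|_{\ell_3}\le\|\hat h\|_{\ell_2}\le\|h\|_3$.

Put $u=|\hat h|^{3/2}$. By the inequality of the arithmetic and geometric means,
$$
|\hat h(n_1\xi)\hat h(n_2\xi)\hat h(n_3\xi)|\le\frac13\sum_{i<j}u(n_i\xi)u(n_j\xi).
$$
Let $H\le2N$ be a power of 2, and consider the triples $\vec k$ with $H/2<\max_i|n_i|\le H$.
Such a triple is determined by $\vec n$, $k_1$ and $d$, and $d<2N/H$. So each $\vec n$ arises
from at most $2N^2/H$ triples. Also, $\vec n$ is determined by any two of its coordinates.
By (\ref{fourier}) and Lemma \ref{dilates} with $r=2/(1+\eps)$, these triples contribute at most
$$
\frac{2N^2}H\sum_{\xi\ne0}\Big(\sum_{1\le|m|\le H}u(m\xi)\Big)^2\le CN^2H^\eps\|u\|_{\ell_r}^2 .
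$$
Summation over $H$ gives $CN^{2+\eps}\|u\|_{\ell_r}^2$. Finally, $\rho:=3r/2=3/(1+\eps)$ is at
least 2, so by the Hausdorff-Young inequality
$$
\|u\|_{\ell_r}^2=\|\hat h\|_{\ell_\rho}^3\le\|\widehat{1_E}\|_{\ell_\rho}^3
\le\eta^{3-3/\rho}=\eta^{2-\eps}. \qedhere
$$
\end{proof}

Proposition \ref{triple} bounds a signed third moment. It also controls absolute moments,
because $P_N1_E$ cannot be very negative.

\begin{lem}\label{sets}
Let $2\le s\le q<2s$ and $\eps>0$. Then for every measurable $E\subset G$,
$$
\|P_N1_E\|_{L_q(G^2)}\le C\big(N^{-1/q+\eps}\mu(E)^{1/s}+N^{-1/2}\mu(E)^{1/q}\big).
$$
\end{lem}
\begin{proof}
We may assume $\eps\le\min\{\frac12,\,2-q/s\}$. We keep the notation of Proposition \ref{triple},
and put $Y=P_N1_E$. We first show that for every $t\ge3$,
\begin{equation}\label{moment}
\E|Y|^t\le C\big(N^{-1+\eps}\eta^{2-\eps}+N^{1-t}\eta\big).
\end{equation}

Assume $\eta\ge1/N$. Since $-\eta\le Y\le1$, we have $|Y|^t\le|Y|^3\le Y^3+2\eta Y^2$. In the
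expansion of $\E Y^3$, the terms with exactly two equal indices vanish by Lemma \ref{pairwise}.
The $N$ terms with three equal indices are each at most $\int h^2d\mu\le\eta$. By Proposition
\ref{triple} and (\ref{variance}),
$$
\E|Y|^t\le N^{-2}\eta+CN^{-1+\eps}\eta^{2-\eps}+2N^{-1}\eta^2\le CN^{-1+\eps}\eta^{2-\eps}.
$$

Assume now $\eta<1/N$, and put $Z=\sum_{k=0}^{N-1}1_E(x+ka)$. We substitute $1_E=\eta+h$ and use
pairwise independence, to obtain
$$
\E\,Z(Z-1)(Z-2)={\sum_{\vec k}}'\big(\eta^3+\Lambda(\vec k)\big)
\le N^3\eta^3+CN^{2+\eps}\eta^{2-\eps}\le CN^{2+\eps}\eta^{2-\eps}.
$$
Since $Z$ is an integer between $0$ and $N$, separating $Z\le2$ from $Z\ge3$ shows that
$$
Z^t\le2^{t-1}Z+\tfrac92N^{t-3}Z(Z-1)(Z-2).
$$
We have $\E Z=N\eta$ and $Y=(Z-\E Z)/N$, so $\E|Y|^t\le2^tN^{-t}\,\E Z^t$. This yields
(\ref{moment}) also in the second case.
\smallskip

If $q\ge3$, we take $t=q$. The lemma follows, since $(2-\eps)/q\ge1/s$ and $(q-1)/q\ge1/2$.

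If $2\le q<3$, we use H\"older's inequality, (\ref{variance}), and (\ref{moment}) with $t=3$.
Since $\eta^{2-\eps}\le\eta^{3/2}$,
\begin{align*}
\E|Y|^q\le(\E Y^2)^{3-q}(\E|Y|^3)^{q-2}
&\le C(\eta/N)^{3-q}\big(N^{-1+\eps}\eta^{3/2}+N^{-2}\eta\big)^{q-2}\\
&\le C\big(N^{-1+\eps}\eta^{q/2}+N^{1-q}\eta\big).
\end{align*}
The lemma follows again, since $s\ge2$.
\end{proof}

\begin{theo}\label{step}
Let $2\le s\le q<2s$ and $\eps>0$. Then for every $f\in L_q$ and $N\ge1$,
\begin{equation}\label{improving}
\|P_Nf\|_{L_q(G^2)}\le CN^\eps\big(N^{-1/q}\|f\|_s+N^{-1/2}\|f\|_q\big).
\end{equation}
\end{theo}
\begin{proof}
Splitting $f$ into four non-negative functions and normalizing, we may assume that $f\ge0$ and
$\|f\|_s=1$. Then $\|f\|_q\ge1$. Put $L=N^{q/(2s-q)}$, $f_1=\min\{f,L\}$ and $f_2=f-f_1$.

Since $s>q/2$, we have $\int f_2^{q/2}d\mu\le L^{q/2-s}\int f^sd\mu$, so
$\|f_2\|_{q/2}\le L^{1-2s/q}=1/N$. By (\ref{doubling}),
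$$
\|P_Nf_2\|_{L_q(G^2)}\le N^{-1/2}\|f\|_q+2/N .
$$

Next, $f_1=\int_0^L1_{E_t}\,dt$ with $E_t=\{f>t\}$. Chebyshev's inequality gives
$$
\mu(E_t)^{1/s}\le\min\{1,1/t\},\qquad\mu(E_t)^{1/q}\le\|f\|_q\min\{1,1/t\}.
$$
By Minkowski's integral inequality and Lemma \ref{sets}, applied with $\eps/2$,
$$
\|P_Nf_1\|_{L_q(G^2)}\le C(1+\log L)\big(N^{-1/q+\eps/2}+N^{-1/2}\|f\|_q\big).
$$
Since $1+\log L\le CN^{\eps/2}$, the two estimates prove (\ref{improving}).
\end{proof}

{\bf Remark.} The exponent $1/q$ in (\ref{improving}) is best possible. For a non-trivial
character $\xi$ we have $|P_N\xi(x,a)|\ge\frac12$ whenever $|\xi(a)-1|\le1/N$, and the set of
these $a$ has measure at least $1/(\pi N)$.

\bigskip

\section{Coboundary sums in $L_p$ for $p\ge2$}

In this section we iterate Theorem \ref{step} and prove (\ref{new}).
\smallskip

{\bf Definition.} For an integer $J\ge0$ and $2\le p<\infty$ we put
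\begin{equation}\label{exponent}
e_J(p):=\min_{i=0,1,\dots,J}\Big\{\frac{J-i}2+\frac{2^i-1}p\Big\}.
\end{equation}
The function $e_J$ is continuous in $p$, and $e_J(2)=J/2$, since $2^i-1\ge i$.

\begin{theo}\label{decay}
Let $2\le p<\infty$, $J\ge1$ and $\eps>0$. Then for every $f\in L_p^0$ and $N\ge1$,
\begin{equation}\label{mixed}
\Big(\int_{G^J}\|A_N(\vec a)f\|_p^2\,d\mu^J(\vec a)\Big)^{1/2}\le CN^{-e_J(p)+\eps}\|f\|_p ,
\end{equation}
where $C$ depends only on $p$, $J$ and $\eps$.
\end{theo}
\begin{proof}
Denote the left-hand side of (\ref{mixed}) by $M_J(p)$, and put $M_0(p)=\|f\|_p$. We use
induction on $J$, for all $p\ge2$ and $\eps>0$ at once. The case $J=0$ is trivial.

Assume the assertion for $J$, and fix $p$. If $p<4$ take $s=2$, and if $p\ge4$ take
$s\in(p/2,p]$. In both cases $2\le s\le p<2s$. For fixed $\vec a\in G^J$, the function
$F=A_N(\vec a)f$ has integral zero, so $A_N(b)F(x)=P_NF(x,b)$. Since $p\ge2$, Theorem \ref{step}
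yields
\begin{align*}
\Big(\int_G\|A_N(b)F\|_p^2\,d\mu(b)\Big)^{1/2}&\le\|P_NF\|_{L_p(G^2)}\\
&\le CN^\eps\big(N^{-1/p}\|F\|_s+N^{-1/2}\|F\|_p\big).
\end{align*}
We take the $L_2$ norm in $\vec a$, and use the induction hypothesis and $\|f\|_s\le\|f\|_p$:
\begin{align*}
M_{J+1}(p)&\le CN^\eps\big(N^{-1/p}M_J(s)+N^{-1/2}M_J(p)\big)\\
&\le CN^{2\eps}\big(N^{-1/p-e_J(s)}+N^{-1/2-e_J(p)}\big)\|f\|_p .
\end{align*}

It remains to compare the exponents. The number $\frac12+e_J(p)$ is the minimum of the terms
$0\le i\le J$ in the definition of $e_{J+1}(p)$, so it is at least $e_{J+1}(p)$. If $p<4$, then
$\frac1p+e_J(s)=\frac1p+\frac J2$ is the term $i=1$ in that definition. If $p\ge4$, then as
$s\downarrow p/2$ the number $\frac1p+e_J(s)$ tends to
$$
\frac1p+e_J(p/2)=\min_{0\le i\le J}\Big\{\frac{(J+1)-(i+1)}2+\frac{2^{i+1}-1}p\Big\}\ge e_{J+1}(p).
$$
We can therefore choose $s$ with $\frac1p+e_J(s)\ge e_{J+1}(p)-\eps$. Since $\eps$ is arbitrary,
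the induction is complete.
\end{proof}

\begin{theo}\label{main}
Let $J\ge3$ and $2\le p<2^J-2$, and let $f\in L_p^0$. Then for almost every
$(a_1,\dots,a_J)\in G^J$ there exist $g_1,\dots,g_J\in L_p$ such that
$f=\sum_{j=1}^J(I-T_{a_j})g_j$.
\end{theo}
\begin{proof}
We check that every term in (\ref{exponent}) is larger than 1. For $i=0$ the term is
$J/2\ge3/2$. For $1\le i\le J-2$ it is at least $1+1/p$. For $i=J-1$ it is
$\frac12+\frac{2^J-2}{2p}>1$, and for $i=J$ it is $\frac{2^J-1}p>1$.

Hence $e_J(p)>1$, and Theorem \ref{decay} with $\eps<e_J(p)-1$ yields
$$
\int_{G^J}\sum_{m\ge0}2^m\|A_{2^m}(\vec a)f\|_p\,d\mu^J(\vec a)
\le C\|f\|_p\sum_{m\ge0}2^{m(1-e_J(p)+\eps)}<\infty .
$$
The integrand is finite for almost every $\vec a$, and for such $\vec a$ we apply Proposition
\ref{rate}(ii).
\end{proof}

\begin{cor}\label{number}
For $2\le p<\infty$ we have $3\le J(p)\le\lfloor\log_2(p+2)\rfloor+1$. In particular, $J(p)=3$
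for $2\le p<6$.
\end{cor}
\begin{proof}
The least integer $J$ with $p<2^J-2$ is $\lfloor\log_2(p+2)\rfloor+1$. Apply Theorem \ref{main}
and Proposition \ref{two}.
\end{proof}

{\bf Remarks.} 1. Four terms suffice for $2\le p<14$, five for $2\le p<30$, and ten for
$2\le p<1022$. When $f$ is real, the $g_j$ can be replaced by their real parts.

2. Together with Theorem \ref{small}, the corollary gives
$J(p)=\max\{3,\lfloor p'\rfloor+1\}$ for all $1<p<6$.

3. By the remark following Theorem \ref{step}, a non-trivial character $\xi$ satisfies
$\int\|A_N(\vec a)\xi\|_p^p\,d\mu^J\ge cN^{-J}$. Thus an estimate in $L_p(G^{J+1})$ can give a
rate better than $1/N$ only when $J>p$. This is why (\ref{mixed}) uses a smaller exponent
in $\vec a$.

\bigskip

\section{Bounded coboundary sums on the torus}

In this section $G=\T^n$, with the metric $|x-y|$ induced by the maximum norm. We show that for
functions with some regularity, Theorem \ref{decay} gives estimates which are uniform in $x$.

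For a bounded real Borel function $f$ and $0<\delta\le\frac12$ put
$$
f_\delta^+(x)=\sup_{|y-x|<\delta}f(y),\qquad f_\delta^-(x)=\inf_{|y-x|<\delta}f(y).
$$
These functions are semicontinuous. For $0<\gamma\le1$ we consider the condition
\begin{equation}\label{osc}
\int(f_\delta^+-f_\delta^-)\,d\mu\le C\delta^\gamma\qquad\text{for } 0<\delta\le\tfrac12 .
\end{equation}
It holds, for example, when $f$ is H\"older continuous with exponent $\gamma$.

\begin{theo}\label{bounded}
Let $f$ be a bounded real Borel function on $\T^n$ with integral zero which satisfies
(\ref{osc}), and let $2^{J-2}>1+n/\gamma$. Then for almost every $\vec a\in(\T^n)^J$ there exist
bounded Borel functions $g_1,\dots,g_J$ such that (\ref{rep}) holds at every point. If $f$ is
continuous, the $g_j$ can be taken continuous.
\end{theo}
\begin{proof}
Take $p=2^{J-1}$. When $i$ is replaced by $i+1$, the term in (\ref{exponent}) changes by
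$2^i/p-\frac12$. Hence the minimum is attained at $i=J-2$, and $e_J(p)=1+(2^{J-2}-1)/p$.
By the assumption on $J$, there is $\kappa>0$ with
\begin{equation}\label{kappa}
e_J(p)-\frac{(1+\kappa)n}{\gamma p}>1+\kappa .
\end{equation}

Put $\delta=\frac12N^{-(1+\kappa)/\gamma}$ and $h^\pm=f_\delta^\pm-\int f_\delta^\pm d\mu$.
For $|y-x|<\delta$ we have
$$
A_N(\vec a)f_\delta^-(y)\le A_N(\vec a)f(x)\le A_N(\vec a)f_\delta^+(y).
$$
We average over these $y$, which fill a set of measure $(2\delta)^n$. By (\ref{osc}) we have
$|\int f_\delta^\pm d\mu|\le C\delta^\gamma$, so H\"older's inequality gives
$$
\sup_x|A_N(\vec a)f(x)|\le R_N(\vec a):=
C\delta^\gamma+(2\delta)^{-n/p}\big(\|A_N(\vec a)h^+\|_p+\|A_N(\vec a)h^-\|_p\big).
$$
Since $|h^\pm|\le2\sup|f|$, Theorem \ref{decay} and (\ref{kappa}) yield
$\int R_N\,d\mu^J\le CN^{-1-\kappa}$. Hence $\sum_m2^mR_{2^m}(\vec a)<\infty$ for almost every
$\vec a$. We now apply Proposition \ref{rate}(ii) in the space of bounded Borel functions with
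the supremum norm, or in $C(\T^n)$.
\end{proof}

The passage from bounded coboundary sums to equidecompositions in the next proof is due to
Laczkovich \cite{La1}, \cite{La2}. Only the number of generators is new.

\begin{cor}\label{equi}
Let $E_1,E_2\subset\T^n$ be Borel sets with $\mu(E_1)=\mu(E_2)>0$, whose boundaries have upper
box dimension at most $n-\gamma$, where $0<\gamma\le1$. Let $2^{J-2}>1+n/\gamma$. Then for almost
every $\vec a\in(\T^n)^J$, the set $E_1$ has a finite partition whose pieces, translated by
suitable elements of $\Z a_1+\dots+\Z a_J$, form a partition of $E_2$.
\end{cor}
\begin{proof}
Put $\eta=\mu(E_1)$. For $f=1_{E_i}-\eta$, the function $f_\delta^+-f_\delta^-$ vanishes outside
the $\delta$-neighborhood of the boundary of $E_i$. So (\ref{osc}) holds with any exponent smaller
than $\gamma$, and we choose one for which the strict inequality on $J$ remains true. Fix
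$\vec a$ which satisfies the conclusion of Theorem \ref{bounded} for both functions, and for
which $\vec k\mapsto\vec k\cdot\vec a:=\sum_jk_ja_j$ is injective on $\Z^J$. Almost every
$\vec a$ has these properties.

Fix $x\in\T^n$, and put $S_i=\{\vec k\in\Z^J:\ x+\vec k\cdot\vec a\in E_i\}$. For a finite
$F\subset\Z^J$, let $\partial F$ be the set of lattice edges with exactly one end in $F$.
Summation of (\ref{rep}) over the points $x+\vec k\cdot\vec a$, $\vec k\in F$, gives
$$
\big|\,|S_i\cap F|-\eta|F|\,\big|\le C_0|\partial F|,\qquad i=1,2,
$$
with $C_0$ independent of $x$ and $F$. Tile $\Z^J$ by a grid of cubes of integer side
$R\ge4JC_0/\eta$. Given a finite $S\subset S_1$, let $F$ be the union of the cubes which meet $S$.
Let $F'$ be obtained by adding all the cubes which share a face with a cube of $F$, and let $m$
be the number of added cubes. Every edge of $\partial F$ or of $\partial F'$ leaves an added cube,
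so each of these two sets has at most $2JmR^{J-1}$ edges. Hence
$$
|S_2\cap F'|-|S|\ge|S_2\cap F'|-|S_1\cap F|\ge\eta mR^J-4JC_0mR^{J-1}\ge0 .
$$
All points of $F'$ are within distance $2R$ of $S$ in the maximum norm. The same argument
applies with $S_1$ and $S_2$ interchanged. By the marriage theorem for locally finite bipartite
graphs, there is a bijection of $S_1$ onto $S_2$ which moves each point by at most $2R$.

We choose one point $x$ and one such bijection for each orbit. This defines a bijection of
$E_1$ onto $E_2$ which uses only the finitely many translations $\vec k\cdot\vec a$ with
$\max_j|k_j|\le2R$.
\end{proof}

\bigskip

\section{Coboundary sums and Besicovitch sets}

It is natural to ask whether $J(p)=3$ for all $p\ge2$. In this section we show that any bound
independent of $p$ contains a statement of Kakeya type.
\smallskip

{\bf Definition.} Let $k<n$. A bounded set $K\subset\R^n$ is an {\it $(n,k)$ set} if it contains
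a translate of every $k$-dimensional disc of radius 1.
\smallskip

Bourgain \cite{Bo2} proved that measurable $(n,k)$ sets have positive measure when
$n\le2^{k-1}+k$, and Oberlin \cite{Ob} extended this to $n<(1+\sqrt2)^{k-1}+k$. In these results
$k$ grows like $\log n$, just as $J$ grows like $\log p$ in Theorem \ref{main}.

\begin{prop}\label{kakeya}
Assume that $J(p,\T)\le k$ for every $2\le p<\infty$. Then for every $n>k$, every $(n,k)$ set has
upper box dimension $n$.
\end{prop}
\begin{proof}
We first show that for each $p\ge2$ there is a constant $C_p$ such that
\begin{equation}\label{uniform}
\inf_{\vec a\in\T^k}\|A_N(\vec a)h\|_p\le C_p/N\qquad
\text{for } N\ge1,\ h\in L_p^0(\T),\ \|h\|_p\le1 .
\end{equation}
Let $f_0$ and $M$ be given by Lemma \ref{baire} with $J=k$, and put $h_m(x)=h(mx)$ for $m\ge1$.
By Proposition \ref{rate}(i) there is $\vec a$, depending on $m$, with
$\|A_N(\vec a)(f_0+h_m)\|_p\le2kM/N$. The contraction $Q_m=m\int_0^{1/m}T_t\,dt$ commutes with
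translations and satisfies $Q_mh_m=0$, so $h_m=(I-Q_m)(f_0+h_m)-(I-Q_m)f_0$. Therefore
$$
\|A_N(m\vec a)h\|_p=\|A_N(\vec a)h_m\|_p\le4kM/N+\|(I-Q_m)f_0\|_p .
$$
The last term tends to zero as $m\to\infty$, which proves (\ref{uniform}).
\smallskip

Assume now that an $(n,k)$ set $K$ has upper box dimension smaller than some $D<n$. After a
dilation, $K$ contains a translate of $\{\sum_jt_jv_j:\ 0\le t_j\le1\}$ for all
$v_1,\dots,v_k\in[0,1]^n$. Fix an integer $c>(D+1)/(n-D)$, let $N$ be large, and put $B=N^c$.
Let $F$ be the set of points of $\Z^n$ within distance 1, in the maximum norm, of the dilated set
$NB\,K$. Then $|F|\le C(NB)^D$. For $b_1,\dots,b_k\in\{0,\dots,B-1\}^n$ we take $v_j=b_j/B$ and
round the base point, to obtain $z\in\Z^n$ with
\begin{equation}\label{grid}
z+\sum_jm_jb_j\in F\qquad\text{for all integers } 0\le m_j<N .
\end{equation}

Define $\lambda:\Z^n\to\T$ by $\lambda(z)=\sum_{i=1}^nz_iB^{-i}$, and put
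$$
E=\lambda(F)+[0,(k+1)NB^{-n}]\subset\T .
$$
Then $\mu(E)\le CN^{D+1}B^{D-n}\le\frac12$ for large $N$. Given any $\vec a\in\T^k$, let $b_j$
consist of the first $n$ digits of $a_j$ in base $B$, so that $a_j\in\lambda(b_j)+[0,B^{-n}]$. By
(\ref{grid}), $A_N(\vec a)1_E=1$ on the arc $\lambda(z)+[0,B^{-n}]$. Hence for $h=1_E-\mu(E)$ and
$p=2cn$ we have
$$
\|A_N(\vec a)h\|_p\ge\tfrac12B^{-n/p}=\tfrac12N^{-1/2}\qquad\text{for every }\vec a\in\T^k .
$$
For large $N$ this contradicts (\ref{uniform}).
\end{proof}

\bigskip

\section{\sc Appendix: The interpolation bound and the case $1<p\le2$}
\medskip

We include proofs of the facts about (\ref{old}) quoted in the Introduction. We claim no novelty
for them, and they are not used in the proofs above. The upper bound follows the method of
Bourgain \cite{Bo1}.

\begin{theo}\label{small}
The bound (\ref{old}) holds for $1<p<\infty$, and $J(p)=\lfloor p'\rfloor+1$ for $1<p\le2$.
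\end{theo}
\begin{proof}
Consider the operator which maps $f$ to the function $A_N(\vec a)f(x)-\int f\,d\mu$ on $G^{J+1}$.
Its norm is at most 2 in $L_1$ and in $L_\infty$. By $J$ applications of (\ref{variance}), its norm
in $L_2$ is at most $N^{-J/2}$. By the Riesz-Thorin theorem, its norm in $L_p$ is at most
$2N^{-J/\max\{p,p'\}}$. When $J>\max\{p,p'\}$ we conclude as in Theorem \ref{main}, which proves
(\ref{old}).
\smallskip

Now let $1<p\le2$, put $q=p'$, and assume that $J:=J(p)\le q$. Let $f_0$ and $M$ be given by Lemma
\ref{baire}, and fix $0<\delta<1/(2JM)$. For $\vec k\in\Z^J$, with maximum norm $|\vec k|$, put
$$
w(\vec k)=\max\Big\{0,\ 1-\frac{\log(1+|\vec k|)}{\log R}\Big\}.
$$
For a unit coordinate vector $\vec e_j$, the difference $|w(\vec k+\vec e_j)-w(\vec k)|$ is at most
$(\max\{1,|\vec k|\}\log R)^{-1}$, and it vanishes for $|\vec k|>R$. Since $q\ge J$ and $q>1$, we
can fix $R$ so large that
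$$
\sum_{\vec k}|w(\vec k+\vec e_j)-w(\vec k)|^q\le C(\log R)^{1-q}\le\delta^q,\qquad1\le j\le J .
$$
Let $S$ be the number of points in the support of $w$.

Take $U\subset G$ of small measure $\eta>0$, and put $h=\frac12\eta^{-1/p}(1_U-\eta)$. Then
$\|h\|_p\le1$, so $f_0+h=\sum_j(I-T_{a_j})g_j$ with $\|g_j\|_p\le M$. Define
$$
\phi(x)=\max_{\vec k}\,w(\vec k)1_U(x+\vec k\cdot\vec a).
$$
Then $0\le\phi\le1$, $\phi=1$ on $U$, and $\phi$ vanishes outside a set $W$ with $\mu(W)\le S\eta$.
Also
$$
|\phi(x)-\phi(x-a_j)|^q\le\sum_{\vec k}|w(\vec k+\vec e_j)-w(\vec k)|^q\,1_U(x+\vec k\cdot\vec a),
$$
so $\|\phi-T_{-a_j}\phi\|_q\le\delta\eta^{1/q}$. Hence
$$
\Big|\int(f_0+h)\phi\,d\mu\Big|=\Big|\sum_j\int g_j\,(\phi-T_{-a_j}\phi)\,d\mu\Big|
\le JM\delta\,\eta^{1/q}.
$$
On the other hand, $\int h\phi\,d\mu\ge\frac12\eta^{1/q}(1-S\eta)$ and
$|\int f_0\phi\,d\mu|\le\|f_01_W\|_p(S\eta)^{1/q}$. We divide by $\eta^{1/q}$ and let $\eta\to0$.
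Since $\|f_01_W\|_p\to0$, we obtain $\frac12\le JM\delta$, a contradiction. Thus $J(p)>p'$.
\end{proof}

\bigskip

\begin{thebibliography}{99}

\bibitem{Bo1} J. Bourgain, {\it Translation invariant forms on $L^p(G)$ $(1<p<\infty)$},
Ann. Inst. Fourier (Grenoble) {\bf 36} (1986), no. 1, 97--104.

\bibitem{Bo2} J. Bourgain, {\it Besicovitch type maximal operators and applications to Fourier
analysis}, Geom. Funct. Anal. {\bf 1} (1991), 147--187.

\bibitem{BC} J. Bourgain and M.-C. Chang, {\it On the size of $k$-fold sum and product sets of
integers}, J. Amer. Math. Soc. {\bf 17} (2004), 473--497.

\bibitem{DKK} K. de Leeuw, J.-P. Kahane and Y. Katznelson, {\it Sur les coefficients de Fourier
des fonctions continues}, C. R. Acad. Sci. Paris S\'er. A-B {\bf 285} (1977), A1001--A1003.

\bibitem{Dr} S. W. Drury, {\it $L^p$ estimates for the X-ray transform}, Illinois J. Math.
{\bf 27} (1983), 125--129.

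\bibitem{Ga} I. S. G\'al, {\it A theorem concerning Diophantine approximations}, Nieuw Arch.
Wiskunde (2) {\bf 23} (1949), 13--38.

\bibitem{HW} G. H. Hardy and E. M. Wright, {\it An introduction to the theory of numbers},
5th ed., Oxford University Press, 1979.

\bibitem{La1} M. Laczkovich, {\it Uniformly spread discrete sets in $\R^d$}, J. London Math.
Soc. (2) {\bf 46} (1992), 39--57.

\bibitem{La2} M. Laczkovich, {\it Decomposition of sets with small boundary}, J. London Math.
Soc. (2) {\bf 46} (1992), 58--64.

\bibitem{MU} A. Marks and S. Unger, {\it Borel circle squaring}, Ann. of Math. (2) {\bf 186}
(2017), 581--605.

\bibitem{MNP} A. M\'ath\'e, J. A. Noel and O. Pikhurko, {\it Circle squaring with pieces of small
boundary and low Borel complexity}, arXiv:2202.01412.

\bibitem{MS} G. H. Meisters and W. M. Schmidt, {\it Translation-invariant linear forms on
$L^2(G)$ for compact abelian groups $G$}, J. Funct. Anal. {\bf 11} (1972), 407--424.

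\bibitem{Ni} R. Nillsen, {\it Difference spaces and invariant linear forms}, Lecture Notes in
Math. {\bf 1586}, Springer, Berlin, 1994.

\bibitem{NO} R. Nillsen and S. Okada, {\it Sharpness results concerning finite differences in
Fourier analysis on the circle group}, Acta Sci. Math. (Szeged) {\bf 84} (2018), 591--609.

\bibitem{Ob} R. Oberlin, {\it Two bounds for the X-ray transform}, Math. Z. {\bf 266} (2010),
623--644.

\bibitem{Ro} J. Rosenblatt, {\it Translation-invariant linear forms on $L_p(G)$}, Proc. Amer.
Math. Soc. {\bf 94} (1985), 226--228.

\end{thebibliography}

\end{document}
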